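\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\I{\mathcal{I}}
\newcommand\G{\mathcal{G}}
\newcommand\Hs{\mathcal{H}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\charfun{\mathbf{1}}
\newcommand\Tr{\operatorname{Tr}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Negative intriguing sets of a generalised quadrangle\\ minus the perp of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Deleting the perp of a point from a generalised quadrangle of order $(s,s^2)$
leaves a partial quadrangle. Bamberg, De Clerck and Durante conjectured that each
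of its negative intriguing sets is a union of cones or the restriction of a
hemisystem, and they proved this for sets of two particular sizes. We give a
structure theorem for negative intriguing sets of every size. We show that the
conjecture is true for $s\le 3$, and that it fails in every known generalised
quadrangle of order $(s,s^2)$ with $s\ge 4$. On the other hand, a negative
intriguing set containing at most a third of the points is always a union of
cones, and for prime $s$ the fraction $\frac13$ can be replaced by
$\frac12-\frac{1}{4\sqrt s}$.
\end{abstract}

\section{Introduction}

A nonempty proper set $\I$ of vertices of a strongly regular graph is
\textit{intriguing} if each vertex of $\I$ has the same number $h_1$ of neighbours
in $\I$, and each other vertex has the same number $h_2$. The difference $h_1-h_2$
is then an eigenvalue of the graph, and $\I$ is called \textit{positive} or
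\textit{negative} according to its sign. For the point graph of a generalised
quadrangle, Bamberg, Law and Penttila \cite{BLP} identified the two types with the
tight sets and the $m$-ovoids. Bamberg, De Clerck and Durante \cite{BDD} carried
the theory over to the partial quadrangles of Cameron \cite{Cameron}, and other
families of graphs have been treated since (see \cite{BM}, \cite{CPS} and
\cite{SunLu}).

Let $\G$ be a generalised quadrangle of order $(s,s^2)$, $s\ge2$, and let $P$ be a
point of $\G$. The $s^4$ points not collinear with $P$ form a partial quadrangle
$\G\setminus P^\perp$. Two sources of negative intriguing sets of this geometry
appear in \cite{BDD}:
\begin{enumerate}
\item[(i)] unions of \textit{cones} $Z^\perp\setminus P^\perp$, where
  $Z\in P^\perp\setminus\{P\}$;
\item[(ii)] the sets $\Hs\setminus P^\perp$, where $\Hs$ is a \textit{hemisystem}
  of $\G$, that is, a set containing $(s+1)/2$ points of each line.
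\end{enumerate}
It is conjectured in \cite[Section 5.2]{BDD} that there are no others. We refer to
this as the \textit{cone--hemisystem conjecture}. The main result in its favour is
the theorem closing that section: for $s$ odd, a negative intriguing set of size
$s^2(s^2\pm1)/2$ is of type (ii). We know of no later progress on the conjecture,
although more is now known about hemisystems. After Cossidente and Penttila
\cite{CP} had constructed them in $\mathsf{Q}^-(5,q)$ for all odd $q$, Bamberg,
Giudici and Royle \cite{BGR} did so in the dual of every flock generalised
quadrangle of odd order.

In Section \ref{structure} we remove the hypotheses on the size of $\I$ and on the
parity of $s$. Write $|\I|=s^2(s^2+b)/2$. We show that each line $\ell$ on $P$
carries a divisor $a_\ell$ of $b$ such that all lines meeting $\ell$ away from $P$
contain $(s\pm a_\ell)/2$ points of $\I$, and that
\[
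\sum_{\ell\ni P}a_\ell^2=s^2+b^2 .
\]
The theorem of \cite{BDD} is the case $b=\pm1$. It follows that the conjecture
holds for $s\le3$, and that it holds for every $s$ unless $s^4/3<|\I|<2s^4/3$. It
also follows that $|\I|$ is either a multiple of $s^3$ or within $s^{7/2}/4$ of
$s^4/2$. For prime $s$, the multiples of $s^3$ are attained only by unions of
cones.

In Section \ref{examples} we construct counterexamples, for a suitable point $P$,
in each known generalised quadrangle of order $(s,s^2)$ with $s\ge4$. In
particular, \emph{the conjecture holds for $\mathsf{Q}^-(5,q)$ if and only if
$q\le3$}. The examples also show that our restrictions on $|\I|$ are not far from
complete. For $\mathsf{Q}^-(5,q)$ we obtain the exact list of sizes when $q\le31$,
while for larger $q$ fewer than $q/4$ sizes are left undecided. Section
\ref{further} has two short applications of the same method, to positive
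intriguing sets and to pairs of hemisystems.

We begin by describing the negative eigenspace of $\G\setminus P^\perp$ in terms
of the lines on $P$.

\section{Some algebraic graph theory and additive functions}\label{prelim}

Throughout, $\Omega$ is the point set of $\G\setminus P^\perp$, and $B$ is the
adjacency matrix of its point graph. This graph is strongly regular, with valency
$(s-1)(s^2+1)$ and further eigenvalues $s-1$ and $-s^2+s-1$ (see
\cite[Section 5]{BDD}). The letter $\ell$ always denotes one of the $s^2+1$ lines
on $P$, and $\ell^*=\ell\setminus\{P\}$. For $X\in\Omega$, let $X_\ell\in\ell^*$
be the point of $\ell$ collinear with $X$. We regard the $X_\ell$ as the
\textit{coordinates} of $X$, so that the cone with vertex $Z\in\ell^*$ has
equation $X_\ell=Z$.

Any three pairwise noncollinear points of $\G$ have exactly $s+1$ common
neighbours (Bose and Shrikhande \cite{BS}; see \cite[1.2.4]{FGQ}). If the three
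points lie on distinct lines through $P$, then one common neighbour is $P$ and the
other $s$ lie in $\Omega$. This gives the well-known fact that the coordinates
form an orthogonal array of strength three: \emph{if $X$ is chosen uniformly from
$\Omega$, then any three of its coordinates are independent and uniformly
distributed}. We write $\E$ for the mean of a function over its domain.

\begin{definition}
A function $f\colon\Omega\to\mathbb{R}$ is \textit{additive} if
\begin{equation}\label{additive}
f(X)=\bar f+\sum_\ell g_\ell(X_\ell)
\end{equation}
for a constant $\bar f$ and functions $g_\ell\colon\ell^*\to\mathbb{R}$ of mean
zero. A real function on the points of $\G$ is \textit{balanced} if it sums to
zero on every line.
\end{definition}

The summands of \eqref{additive} are pairwise orthogonal, so they are determined
by $f$, and $\bar f=\E f$. If $A$ is the adjacency matrix of $\G$ and $N$ is its
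point-line incidence matrix, then $NN^T=A+(s^2+1)I$. So the balanced functions
form the eigenspace of $A$ for $-s^2-1$. Up to scaling and adding a constant, the
integer-valued ones are the \textit{weighted $m$-ovoids} of Bamberg, Devillers and
Schillewaert \cite{BDS}. A set $\Hs$ is a hemisystem precisely when
$2\charfun_\Hs-\charfun$ is balanced.

\begin{lemma}[Negative Intriguing $\longleftrightarrow$ Additive]\label{eigenspace}
The space of additive functions is spanned by $\charfun$ and the eigenspace of $B$
for $-s^2+s-1$. Hence a nonempty proper subset $\I$ of $\Omega$ is a negative
intriguing set if and only if $2\charfun_\I-\charfun$ is additive.
\end{lemma}

\begin{proof}
Let $U$ be the span of $\charfun$ and this eigenspace. A function $f$ lies in $U$
if and only if $Bf+(s^2-s+1)f$ is constant, so $\I$ is negative intriguing if and
only if $\charfun_\I\in U$. A point of a cone has $s-1$ neighbours in that cone,
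and any other point of $\Omega$ has $s^2$. Thus the characteristic functions of
cones lie in $U$. They span the space of additive functions, which has dimension
$1+(s^2+1)(s-1)$. If $m$ is the multiplicity of $-s^2+s-1$, then taking the trace
of $B$ gives
\[
(s-1)(s^2+1)+(s^4-1-m)(s-1)-m(s^2-s+1)=0 .
\]
So $m=(s^2+1)(s-1)$, and the two spaces coincide.
\end{proof}

Negative intriguing sets are therefore analogous to the Boolean degree $1$
functions studied by Filmus and Ihringer \cite{FI}.

\begin{lemma}[Additive $\longleftrightarrow$ Balanced]\label{extension}
Let $f$ be as in \eqref{additive}, and for $Z\in\ell^*$ put
\[
d(Z)=s\bigl(\bar f+g_\ell(Z)\bigr).
\]
\begin{enumerate}
\item[(a)] For each line $m\ne\ell$ on $Z$, the sum of $f$ over $m\setminus\{Z\}$
  is $d(Z)$.
\item[(b)] The function $f$ has a unique balanced extension $F$, given by
  $F(Z)=-d(Z)$ and $F(P)=s^2\bar f$.
\end{enumerate}
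Conversely, the restriction to $\Omega$ of a balanced function is additive.
\end{lemma}

\begin{proof}
If $\ell'\ne\ell$, then $m$ and $\ell'$ are disjoint, and $X\mapsto X_{\ell'}$ is
a bijection from $m\setminus\{Z\}$ to $(\ell')^*$. So $g_{\ell'}$ contributes
nothing to the sum, and (a) follows. Part (b) follows from (a) and
$\sum_{Z\in\ell^*}d(Z)=s^2\bar f$.

Now let $F$ be balanced, with restriction $f$. Summing over the lines on a point
$X\in\Omega$ gives
\[
(Bf)(X)+(s^2+1)f(X)=-\sum_\ell F(X_\ell).
\]
The right-hand side is additive. The matrix $B+(s^2+1)I$ is invertible, and it
preserves the space of additive functions by Lemma \ref{eigenspace}. So $f$ is
additive.
\end{proof}

\section{The structure of a negative intriguing set}\label{structure}

In this section $\G$ is any generalised quadrangle of order $(s,s^2)$, $P$ is any
point, and $\I$ is a negative intriguing set of $\G\setminus P^\perp$. We put
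$f=2\charfun_\I-\charfun$ and use $g_\ell$, $d$ and $F$ as in Section
\ref{prelim}. The \textit{bias} of $\I$ is $b=s^2\bar f=F(P)$, so that
\[
|\I|=s^2(s^2+b)/2 .
\]
Replacing $\I$ by its complement changes the sign of $b$.

\subsection{Intersections with lines}

\begin{theorem}[Negative Intriguing $\longrightarrow$ Sum of Squares]\label{main}
For each line $\ell$ on $P$ there is an integer $a_\ell$, with $0\le a_\ell\le s$
and $a_\ell\equiv s\pmod2$, such that the following hold.
\begin{enumerate}
\item[(a)] We have $d(Z)=\pm a_\ell$ for all $Z\in\ell^*$. So each line other than
  $\ell$ which meets $\ell^*$ contains $(s\pm a_\ell)/2$ points of $\I$, where the
  sign depends only on the point of intersection.
\item[(b)] We have $b=a_\ell k_\ell$ for an integer $k_\ell$ with $|k_\ell|\le s$
  and $k_\ell\equiv s\pmod 2$. Moreover, $g_\ell=0$ if and only if $|b|=sa_\ell$.
\item[(c)] $\sum_\ell a_\ell^2=s^2+b^2$.
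\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z\in\ell^*$, and choose $X$ uniformly from the cone $X_\ell=Z$. Since the
array has strength three, the remaining coordinates of $X$ are still uniform and
\emph{pairwise} independent. Averaging the identity $f^2=1$ over the cone
therefore gives
\begin{equation}\label{cone}
1=\frac{d(Z)^2}{s^2}+\sum_{\ell'\ne\ell}\E g_{\ell'}^2 .
\end{equation}
So $|d(Z)|$ depends only on $\ell$, and we call it $a_\ell$. By Lemma
\ref{extension}(a), $d(Z)$ is a sum of $s$ values of $f$. This gives the range and
parity of $a_\ell$, and proves (a).

Next, $b=\sum_{Z\in\ell^*}d(Z)$ is $a_\ell$ times a sum of $s$ signs. Averaging
$d(Z)^2=s^2(\bar f+g_\ell(Z))^2$ over $\ell^*$, we find
\begin{equation}\label{variance}
\E g_\ell^2=\frac{a_\ell^2}{s^2}-\frac{b^2}{s^4},
\end{equation}
which completes (b). Finally, substituting \eqref{variance} for each of the $s^2$
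lines $\ell'$ in \eqref{cone} gives
$1=s^{-2}\sum_\ell a_\ell^2-b^2/s^2$, which is (c).
\end{proof}

The two types in the conjecture are easily recognised from these numbers. Part (b)
below contains the theorem of \cite{BDD} quoted in the introduction.

\begin{corollary}[Recognising Cones and Hemisystems]\label{recognise}\
\begin{enumerate}
\item[(a)] The set $\I$ is a union of cones if and only if some $a_\ell$ equals
  $s$, and if and only if exactly one $g_\ell$ is nonzero.
\item[(b)] There is a hemisystem $\Hs$ with $\I=\Hs\setminus P^\perp$ if and only
  if $b=\pm1$.
\item[(c)] If $|b|$ is a prime, then there are a line $\ell$ on $P$ and a set
  $\Hs$, with $\I=\Hs\setminus P^\perp$, such that every line disjoint from $\ell$
  contains $(s+1)/2$ points of $\Hs$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $\I$ contains a cone with vertex on $\ell$, then $a_\ell=s$. If $a_\ell=s$,
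then $g_{\ell'}=0$ for all $\ell'\ne\ell$ by \eqref{cone}, and $g_\ell\ne0$ as $f$
is not constant. If only $g_\ell$ is nonzero, then $f$ is a function of $X_\ell$,
and $\I$ is a union of cones.

(b) If $b=\pm1$, then each $a_\ell$ equals $1$, since it divides $b$. So the
balanced function $F$ takes only the values $\pm1$, and $F^{-1}(1)$ is the required
hemisystem. Conversely, if $\Hs$ exists, then $F=2\charfun_\Hs-\charfun$ by
uniqueness, and $b=F(P)=\pm1$.

(c) Each $a_\ell$ is $1$ or $|b|$, and $\sum_\ell(a_\ell^2-1)=b^2-1$. So
$a_\ell=|b|$ for exactly one line $\ell$, and $F=\pm1$ off this line. Take
$\Hs=F^{-1}(1)$.
\end{proof}

\begin{corollary}\label{small}
The cone--hemisystem conjecture is true for $s\le3$.
\end{corollary}

\begin{proof}
Suppose $\I$ is not a union of cones, so that $a_\ell\le s-2$ for all $\ell$. If
$s=2$, then all $a_\ell$ vanish, contrary to Theorem \ref{main}(c). If $s=3$, then
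all ten $a_\ell$ equal $1$, and so $b^2=1$.
\end{proof}

\subsection{The possible sizes}

\begin{theorem}[Small or Large $\longrightarrow$ Cones]\label{third}
If $|\I|\le s^4/3$ or $|\I|\ge 2s^4/3$, then $\I$ is a union of cones.
\end{theorem}

\begin{proof}
Suppose $\I$ is not a union of cones. We must show that $|b|<s^2/3$, and we may
assume $b\ge0$. There are two lines $\ell,\ell'$ for which $g_\ell$ and
$g_{\ell'}$ are nonzero. By Theorem \ref{main}, both $a_\ell$ and $a_{\ell'}$
exceed $b/s$, and there are points $Z\in\ell^*$ and $Z'\in(\ell')^*$ with
$d(Z)=-a_\ell$ and $d(Z')=-a_{\ell'}$. On the set where $X_\ell=Z$ and
$X_{\ell'}=Z'$, every other coordinate is uniformly distributed. The mean of $f$
on this set is therefore
\[
\bar f+g_\ell(Z)+g_{\ell'}(Z')
=-\frac{a_\ell}{s}-\frac{a_{\ell'}}{s}-\frac{b}{s^2}<-\frac{3b}{s^2}.
\]
This mean is at least $-1$, and so $b<s^2/3$.
\end{proof}

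Let us call an integer \textit{exceptional} (for $s$) if it has the form $\pm ak$,
where
\begin{equation}\label{exceptional}
a\ge2,\qquad 0<k<s,\qquad a\equiv k\equiv s\pmod 2,\qquad a^2(s^2+1-k^2)\le s^2 .
\end{equation}

\begin{theorem}[Sizes of Negative Intriguing Sets]\label{sizes}
At least one of the following holds:
\begin{enumerate}
\item[(i)] $s^3$ divides $|\I|$;
\item[(ii)] $s$ and $b$ are odd, and $|b|\le s-2$;
\item[(iii)] $b$ is exceptional.
\end{enumerate}
In cases (ii) and (iii) we have $|b|<s^{3/2}/2$, and so $|\I|$ differs from
$s^4/2$ by less than $s^{7/2}/4$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(b), $b\equiv s\pmod2$. If $b=0$, then $s$ is even and (i)
holds. So we may assume $b>0$. Let $a$ be the least of the $a_\ell$ and write
$b=ak$, where $a\ge1$, $0<k\le s$ and $a\equiv k\equiv s\pmod2$. If $k=s$, then
$|\I|=s^3(s+a)/2$ and (i) holds. Otherwise $k\le s-2$. Theorem \ref{main}(c) gives
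$(s^2+1)a^2\le s^2+a^2k^2$, which is the last condition of \eqref{exceptional}.
So (ii) holds if $a=1$, and (iii) holds if $a\ge2$.

In cases (ii) and (iii), $|b|=ak$ with $k\le s-2$ and $a^2(4s-3)\le s^2$. Since
$4(s-2)^2<s(4s-3)$, we obtain $b^2\le s^2(s-2)^2/(4s-3)<s^3/4$.
\end{proof}

\begin{corollary}[Prime Order]\label{prime}
Let $s$ be a prime. Then $\I$ is a union of cones if and only if $s^3$ divides
$|\I|$. In particular, $\I$ is a union of cones whenever
\[
\left|\frac{|\I|}{s^4}-\frac12\right|\ge\frac1{4\sqrt s}.
\]
\end{corollary}

\begin{proof}
By Corollary \ref{recognise}(a), if $\I$ is a union of cones then it is a disjoint
union of cones, and each has size $s^3$. For $s=2$ this is the only possibility,
by the proof of Corollary \ref{small}. Let $s$ be odd and suppose that $s^3$
divides $|\I|$. Then $b=a_\ell k_\ell$ is an odd multiple of $s$, so for each
$\ell$ we have $a_\ell=s$ or $|k_\ell|=s$. On a line with $g_\ell\ne0$ the second
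option is excluded, so $a_\ell=s$ and $\I$ is a union of cones. The last statement
follows from Theorem \ref{sizes}.
\end{proof}

There is little room for case (iii) of Theorem \ref{sizes}.

\begin{lemma}\label{few}
There are fewer than $s/4$ exceptional integers if $s$ is even, and fewer than
$s/8$ if $s$ is odd. If $s\le31$ is a prime power, then the bias of $\I$ is not
exceptional.
\end{lemma}

\begin{proof}
Assume \eqref{exceptional} and write $k=s-2j$, so $j\ge1$. We have
$k^2>s^2(1-a^{-2})$, and hence $k>s(1-a^{-2})$. Thus
\[
s^2>a^2(s-k)(s+k)>2js(2a^2-1),
\]
and $j<s/(4(a^2-1))$. The sum of $1/(a^2-1)$ is $1/2$ over the even $a\ge2$, and
$1/4$ over the odd $a\ge3$. Allowing for the sign gives the first statement.

The inequality $a^2(4s-3)\le s^2$ forces $s\ge36$ if $a\ge3$, and $s\ge16$ if
$a=2$. As $a\equiv s\pmod2$, the only prime power $s\le31$ to consider is $s=16$,
with $a=2$ and $k=14$. If $|b|=28$, then each $a_\ell$ is $2$ or $14$, since
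$a_\ell$ and $k_\ell$ are both even. So $\sum_\ell(a_\ell^2-4)$ is a multiple of
$192$. But by Theorem \ref{main}(c) this sum is $16^2+28^2-4\cdot257=12$.
\end{proof}

\section{Negative intriguing sets that arise from quadratic forms}\label{examples}

Let $W$ be a vector space of dimension $2n\ge2$ over $\F_r$. We call a quadratic
form $Q$ on $W$ \textit{nondegenerate} if its polar form is nondegenerate, and we
then put $\sigma(Q)=1$ or $-1$ according as $Q$ is hyperbolic or elliptic. Such a
form takes each nonzero value $r^{n-1}(r^n-\sigma(Q))$ times, and its number of
zeros is this number plus $\sigma(Q)r^n$ \cite[Theorems 6.26 and 6.32]{LN}. If $L$
is an affine function on $W$, then $Q(t)+L(t)=Q(t-t_0)+c$ for some $t_0\in W$ and
$c\in\F_r$. So for every function $h\colon\F_r\to\mathbb{R}$ we have
\begin{equation}\label{count}
\sum_{t\in W}h\bigl(Q(t)+L(t)\bigr)
=\sigma(Q)r^nh(c)+r^{n-1}\bigl(r^n-\sigma(Q)\bigr)\sum_{y\in\F_r}h(y).
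\end{equation}
All of our examples come from the next lemma. We abbreviate $X_{\ell_t}$ to $X_t$.

\begin{lemma}[Quadratic Forms $\longrightarrow$ Negative Intriguing]\label{forms}
Let $\ell_t$, for $t\in W\cup\{\infty\}$, be distinct lines on $P$. Suppose we are
given
\begin{itemize}
\item for each $t\in W$, a map $y_t\colon\ell_t^*\to\F_r$ taking all values
  equally often, and
\item for each $Z\in\ell_\infty^*$, a nondegenerate quadratic form $R_Z$ on $W$,
\end{itemize}
such that $t\mapsto y_t(X_t)-R_{X_\infty}(t)$ is an affine function on $W$ for
every $X\in\Omega$. Then for each integer $\eta\equiv r\pmod2$ with
$|\eta|\le r-2$, there is a negative intriguing set of $\G\setminus P^\perp$ which
has bias $s^2\eta/r^{n+1}$ and is not a union of cones.
\end{lemma}

\begin{proof}
Choose $h\colon\F_r\to\{1,-1\}$ with sum $\eta$, and note that $h$ is not
constant. The function
\[
f(X)=\frac1{r^n}\sum_{t\in W}h\bigl(y_t(X_t)\bigr)
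-\frac{\eta}{r}\bigl(r^n-\sigma(R_{X_\infty})\bigr)
\]
is additive. By \eqref{count}, $f(X)=\sigma(R_{X_\infty})h(c)=\pm1$, where $c$
depends on $X$. For $t\in W$ we have
$g_{\ell_t}=r^{-n}(h\circ y_t-\eta/r)\ne0$. So $f^{-1}(1)$ is a negative intriguing
set by Lemma \ref{eigenspace}, and it is not a union of cones by Corollary
\ref{recognise}(a). On $\ell_t^*$ the function $d$ takes both of the values
\[
s\left(\bar f-\frac{\eta}{r^{n+1}}\right)\pm\frac{s}{r^n}.
\]
These have the same absolute value by Theorem \ref{main}(a), and so
$\bar f=\eta/r^{n+1}$.
\end{proof}

Each known generalised quadrangle of order $(s,s^2)$ belongs to one of the
following classes (see \cite{TT} and \cite{TTVM}), which we take in turn:
\begin{enumerate}
\item[(A)] the duals of flock generalised quadrangles, including
  $\mathsf{Q}^-(5,q)$;
\item[(B)] the translation generalised quadrangles of even order, including those
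  obtained from Suzuki--Tits ovoids;
\item[(C)] the translation duals of those quadrangles in (A) which come from
  semifield flocks of odd order.
\end{enumerate}

\subsection{Duals of flock generalised quadrangles}\label{flock}

A \textit{$q$-clan} is a family of quadratic forms $Q_u$ on $\F_q^2$, indexed by
$u\in\F_q$, whose pairwise differences are anisotropic. Every flock generalised
quadrangle is obtained from a $q$-clan as follows (see \cite{Payne} and
\cite{TTVM}). Let $K$ be the group on $\F_q^2\times\F_q\times\F_q^2$ with product
\[
(\alpha,c,\beta)(\alpha',c',\beta')
=(\alpha+\alpha',\,c+c'+\beta\cdot\alpha',\,\beta+\beta').
\]
Let $M_u$ be the Gram matrix of the polar form of $Q_u$, and consider the subgroups
$A(\infty)=\{(0,0,\beta)\}$ and $A(u)=\{(\alpha,Q_u(\alpha),\alpha M_u)\}$. Write
$A^*(u)$ for the product of $A(u)$ with the centre of $K$. The points are the
elements of $K$, the cosets $A^*(u)g$ and a symbol $(\infty)$. The lines are the
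cosets $A(u)g$ and symbols $[A(u)]$, where $u\in\F_q\cup\{\infty\}$. The line
$[A(u)]$ is incident with $(\infty)$ and with the cosets of $A^*(u)$, and all other
incidences are given by containment.

Let $\G$ be the dual geometry, of order $(q,q^2)$, and let $P=[A(\infty)]$. The
lines of $\G$ on $P$ are $\ell_\infty=(\infty)$ and
$\ell_t=A^*(\infty)(t,0,0)$ for $t\in\F_q^2$. Label the point $[A(u)]$ of
$\ell_\infty^*$ by $u$, and label the point
$A(\infty)(t,-y,0)=\{(t,\beta\cdot t-y,\beta)\}$ of $\ell_t^*$ by $y$. The points
of $\Omega$ are the cosets $X=A(u)(0,-z,w)$ with $u,z\in\F_q$ and $w\in\F_q^2$.
Such a coset contains $(t,Q_u(t)-z,tM_u+w)$, and $(tM_u)\cdot t=2Q_u(t)$. Hence
\begin{equation}\label{coords}
X_\infty=u,\qquad X_t=Q_u(t)+w\cdot t+z\quad(t\in\F_q^2).
\end{equation}
If $Q_u=uQ_1$, then $\G$ is $\mathsf{Q}^-(5,q)$. In this case the automorphism
group is transitive on points, so $P$ may be taken to be any point.

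\begin{theorem}[Flock $\longrightarrow$ Negative Intriguing]\label{flockexamples}
With $\G$ and $P$ as above, there is a negative intriguing set of
$\G\setminus P^\perp$ with bias $b$, which is not a union of cones, in each of the
following cases:
\begin{enumerate}
\item[(a)] $q$ is odd, and $b$ is any odd integer with $|b|\le q-2$;
\item[(b)] $q\ge4$ is even, and $b=0$;
\item[(c)] $q\ge16$ is a power of $4$, and $b=\pm q^2/8$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $D$ be the set of degenerate quadratic forms on $\F_q^2$. It contains $q^2$
of the $q^3$ forms. By diagonalising, we can write $Q_0-Q_1$ as a difference of two
elements of $D$, so $D-Q_0$ meets $D-Q_1$. The $q$ translates $D-Q_u$ therefore
miss some form $\varphi$. This means that $Q_u+\varphi$ is nondegenerate for all
$u$. By \eqref{coords}, Lemma \ref{forms} applies with $r=q$, $W=\F_q^2$,
$y_t(y)=y+\varphi(t)$ and $R_u=Q_u+\varphi$. The bias is $\eta$.

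(b), (c) Let $r=2$ in case (b) and $r=4$ in case (c), and let $\Tr$ be the trace
from $\F_q$ to $\F_r$. Choose a $2$-dimensional $\F_r$-subspace $W$ of
$\F_q\times\{0\}$ and a nondegenerate $\F_r$-quadratic form $\varphi$ on $W$. Since
$Q_u(x,0)=x^2Q_u(1,0)$ and $q$ is even, $\Tr\circ Q_u$ restricts to an
$\F_r$-quadratic form on $W$ whose polar form is zero. So
$R_u=\varphi+\Tr\circ Q_u$ is nondegenerate on $W$, and Lemma \ref{forms} applies
with $y_t(y)=\Tr(y)+\varphi(t)$. Take $\eta=0$ in case (b), and $\eta=\pm2$ in case
(c).
\end{proof}

Part (a) is modelled on the construction of Bamberg, Giudici and Royle \cite{BGR},
and for $b=\pm1$ it returns their theorem that $\G$ has a hemisystem. The form
$\varphi$ plays the role of their line disjoint from a BLT-set, the sign
$\sigma(R_u)$ that of their partition of the BLT-set, and $h^{-1}(1)$ that of their
set of $(q-1)/2$ planes. The additional observation is that, once $P^\perp$ is
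deleted, the size of this last set may be varied.

\medskip\noindent\textit{Example.}
In $\mathsf{Q}^-(5,5)$, take $Q_u(t)=u(t_1^2+2t_2^2)$ and $\varphi(t)=2t_1t_2$.
Then $b=-3$ gives a negative intriguing set of size $275$ with
$(h_1,h_2)=(34,55)$. The conjecture allows only the sizes $300$, $325$ and the
multiples of $125$.

\subsection{Translation generalised quadrangles}

We recall the description of a translation generalised quadrangle of order
$(q,q^2)$ with base point $P$ (see \cite[Section 8.7]{FGQ}). Here $\Omega$ is a
vector space $V$ of order $q^4$ over a prime field $\F_p$. Each line $\ell$ on $P$
determines subspaces $\xi_\ell\subset\tau_\ell$ of orders $q$ and $q^3$, namely an
element of an \textit{egg} and its tangent space. The lines meeting $\ell^*$ (other
than $\ell$) are the cosets of $\xi_\ell$, the points of $\ell^*$ are the cosets of
$\tau_\ell$, and $X_\ell=X+\tau_\ell$. The \textit{translation dual} is built in
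the same way from the dual space $V^*$ and the annihilators
$\tau_\ell^\circ\subset\xi_\ell^\circ$. So in the translation dual, the coordinates
of $X\in V^*$ are its restrictions to the subspaces $\xi_\ell$.

\begin{theorem}[Even Egg $\longrightarrow$ Negative Intriguing]\label{even}
Let $\G$ be a translation generalised quadrangle of order $(q,q^2)$ with base point
$P$, where $q\ge4$ is even. Then $\G\setminus P^\perp$ has a negative intriguing
set of bias $0$ which is not a union of cones.
\end{theorem}

\begin{proof}
The $q^2+1$ subspaces $\tau_\ell^\circ$ of $V^*$ have order $q$. Any three of them
are independent, because any three coordinates are. There are
$\binom{q^2+1}{2}(q-1)^2>q^4$ unordered pairs of nonzero functionals taken from two
different subspaces, so two such pairs have the same sum. These two pairs are
disjoint, and they give four distinct nonzero functionals with sum zero. If the
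four functionals lay in three or fewer of the subspaces, then by independence those
in each subspace would sum to zero. This is impossible, as each subspace contains
at most two of them.

So we have distinct lines $\ell_t$ and nonzero $\lambda_t\in\tau_{\ell_t}^\circ$,
indexed by $t\in W=\F_2^2$, with $\sum_t\lambda_t=0$. A function $\F_2^2\to\F_2$
with sum zero is affine. Hence Lemma \ref{forms} applies with
$y_t(X_t)=\lambda_t(X)+t_1t_2$, with any fifth line as $\ell_\infty$, and with
$R_Z(t)=t_1t_2$ for all $Z$.
\end{proof}

A semifield flock corresponds to a $q$-clan with $Q_{u+u'}=Q_u+Q_{u'}$. In this
case the quadrangle of Section \ref{flock} is a translation generalised quadrangle
with base point $P$ (see \cite{Payne} and \cite{TTVM}). By \eqref{coords}, we may
identify $V$ with the additive group of the functions
$x\mapsto Q_u(x)+w\cdot x+z$ on $\F_q^2$. Two points of $\Omega$ are collinear if
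and only if they agree in exactly one coordinate. So $\xi_\infty$ consists of the
constant functions, and $\xi_t$ consists of the functions $x\mapsto Q_u(x-t)$.

\begin{theorem}[Translation Dual $\longrightarrow$ Negative Intriguing]\label{dual}
Let $q$ be a power of an odd prime $p$, and let $\G$, with base point $P$, be the
translation dual of the quadrangle just described. Then $\G\setminus P^\perp$ has a
negative intriguing set of bias $q(p-2)/p$ which is not a union of cones.
\end{theorem}

\begin{proof}
Let $\Tr$ be the trace from $\F_q$ to $\F_p$. For $X\in V^*$, we identify the
coordinate $X_\infty$ with the element $v\in\F_q$ such that $X(z)=\Tr(vz)$ for all
constant functions $z$. Let $e_t$ be the nonzero element of $\xi_t$ given by
\[
e_t(x)=Q_1(x-t)=Q_1(x)-(tM_1)\cdot x+Q_1(t).
\]
Then $X(e_t)$ depends only on $X_t$, and it takes all values in $\F_p$ equally
often. By the expansion above, $t\mapsto X(e_t)-\Tr(vQ_1(t))$ is $\F_p$-affine.

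The forms $vQ_1$ constitute a $q$-clan. So, as in the proof of Theorem
\ref{flockexamples}(a), there is a form $\varphi$ such that every $vQ_1+\varphi$ is
nondegenerate. Then $R_v=\Tr\circ(vQ_1+\varphi)$ is a nondegenerate
$\F_p$-quadratic form on $W=\F_q^2$. Apply Lemma \ref{forms} with $r=p$, $r^n=q$,
$y_t(X_t)=X(e_t)+\Tr(\varphi(t))$ and $\eta=p-2$.
\end{proof}

\subsection{The conjecture and the sizes that occur}

\begin{theorem}[The Cone--Hemisystem Conjecture]\label{conjecture}
Let $\G$ be a generalised quadrangle of order $(s,s^2)$ in one of the classes
(A), (B), (C). Then the cone--hemisystem conjecture holds at every point of $\G$ if
and only if $s\le3$. For $\mathsf{Q}^-(5,q)$ with $q\ge4$, it fails at every point.
\end{theorem}

\begin{proof}
For $s\le3$ use Corollary \ref{small}. For $s\ge4$, Theorems \ref{flockexamples},
\ref{even} and \ref{dual} provide a negative intriguing set which is not a union of
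cones and whose bias is $0$ or at least $3$. By Corollary \ref{recognise}(b), it
does not come from a hemisystem. The last statement follows from point
transitivity.
\end{proof}

Combining Theorem \ref{sizes} and Lemma \ref{few} with Theorem
\ref{flockexamples}(a) and the unions of cones, we obtain the following summary.

\begin{corollary}\label{spectrum}
Let $\G$ and $P$ be as in Section \ref{flock}, for instance $\G=\mathsf{Q}^-(5,q)$.
The size of every negative intriguing set of $\G\setminus P^\perp$ appears in Table
\ref{table:sizes}. For $q\le31$, the sizes which occur are exactly those in the
first two rows.
\end{corollary}

\begin{table}[H]
\centering
\begin{tabular}{l|l|c|l}
Size&Conditions&Number of sizes&Existence\\
\hline
$jq^3$&$1\le j\le q-1$&$q-1$&all occur\\
$q^2(q^2+b)/2$&$q$ and $b$ odd, $|b|\le q-2$&$q-1$&all occur\\
$q^2(q^2+b)/2$&$b$ exceptional&$<q/4$ \ ($<q/8$ for $q$ odd)&none for $q\le31$\\
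\hline
\end{tabular}
\caption{Sizes of negative intriguing sets of $\G\setminus P^\perp$.}\label{table:sizes}
\end{table}

\section{Positive intriguing sets and pairs of hemisystems}\label{further}

Let $\G$ again be any generalised quadrangle of order $(s,s^2)$. The results of
\cite[Section 5.1]{BDD} concern those positive intriguing sets of
$\G\setminus P^\perp$ which are restrictions of tight sets. Lemma \ref{extension}
shows that this is no restriction at all.

\begin{theorem}[Positive Intriguing $\longrightarrow$ Tight Set]
Let $\mathcal{J}$ be a positive intriguing set of $\G\setminus P^\perp$. Then
$|\mathcal{J}|=xs^2$ for an integer $x<s^2$, and
$\mathcal{J}\cup\ell_1^*\cup\dots\cup\ell_x^*$ is a tight set of $\G$ for any $x$
distinct lines $\ell_1,\dots,\ell_x$ on $P$.
\end{theorem}

\begin{proof}
Counting the edges which leave $\mathcal{J}$ gives $(s-1)|\mathcal{J}|=h_2s^2$, so
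$s^2$ divides $|\mathcal{J}|$. By \cite[Theorem 4.1]{BLP}, a set is tight if its
characteristic function is orthogonal to the negative eigenspace of $A$, that is,
to every balanced function $F$. The restriction of $F$ to $\Omega$ is additive with
mean $F(P)/s^2$, by Lemma \ref{extension}. It is orthogonal to
$\charfun_{\mathcal{J}}-(x/s^2)\charfun$, by Lemma \ref{eigenspace}. So $F$ has sum
$xF(P)$ on $\mathcal{J}$, while it has sum $-F(P)$ on each $\ell_i^*$.
\end{proof}

A second conjecture, in \cite[Section 6]{BDD}, concerns the partial quadrangle
$\G\setminus\Hs$ left by deleting a hemisystem. It follows quickly from the
vanishing of a Krein parameter of $\G$ \cite{CGS}, in the spirit of Bamberg and
Lansdown \cite{BL}, and it may well be known to experts. We include the proof,
since the relevant identity comes directly from strength three.

\begin{theorem}[Two Hemisystems $\longrightarrow$ Negative Intriguing]
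Let $\Hs$ and $\Hs'$ be hemisystems of $\G$ which are neither equal nor
complementary. Then $\Hs'\setminus\Hs$ is a negative intriguing set of
$\G\setminus\Hs$.
\end{theorem}

\begin{proof}
Let $F$ be any balanced function, and let $f$ be its restriction to $\Omega$. As
any three coordinates are independent,
\[
\E f^3=\bar f^{\,3}+\sum_\ell\bigl(3\bar f\,\E g_\ell^2+\E g_\ell^3\bigr)
=\sum_\ell\E(\bar f+g_\ell)^3-s^2\bar f^{\,3}.
\]
Multiplying by $s^4$ and using Lemma \ref{extension}(b), we see that $F^3$ has sum
zero on $\G$. By polarisation, so has the product of any three balanced functions.

Now take $F=2\charfun_\Hs-\charfun$ and $F'=2\charfun_{\Hs'}-\charfun$. Then $FF'$
is orthogonal to the negative eigenspace of $A$, so $A(FF')-(s-1)FF'$ is constant.
Since $4\charfun_{\Hs'\setminus\Hs}=\charfun-F+F'-FF'$, there is a constant $c$
such that
\[
4A\charfun_{\Hs'\setminus\Hs}=c-(s^2-s+2)F'
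\]
at all points where $F=-1$. So $\Hs'\setminus\Hs$ is intriguing in
$\G\setminus\Hs$, with $h_1-h_2=-(s^2-s+2)/2$.
\end{proof}

\section{Concluding remarks}

Our counterexamples use coordinates, so they do not decide the conjecture at the
remaining points of a nonclassical quadrangle, or in a quadrangle outside the known
classes. The results of Section \ref{structure} apply in all of these cases.

Two quantitative questions remain. First, we have no example whose size lies
outside the first two rows of Table \ref{table:sizes}, but we have not been able to
exclude one in general. The first open case is $q=32$ and $b=\pm56$, where five
lines on $P$ would have $a_\ell=4$ and the others $a_\ell=2$. Second, we do not know
the best constant in Theorem \ref{third}. By Theorem \ref{flockexamples}(c), the
fraction $1/3$ cannot be raised to $7/16$, even for large $s$. In particular,
Corollary \ref{prime} does not extend to all prime powers.

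\end{document}
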